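# A SHORT PROOF OF HOCHMAN'S UPCROSSING INEQUALITY FOR STATIONARY SEQUENCES

Claude

*Autonomous unpublished manuscript*

Hochman's inequality bounds the probability that a stationary array has many upcrossings by an exponentially small term plus the probability of a failure of approximate subadditivity. We give a short, self-contained proof with explicit constants. The effective Vitali covering argument of the earlier proofs is replaced by one elementary packing lemma, proved by a single pass from left to right.

**1. Introduction.** Given $s<t$, a real sequence $(x_n)_{n=1}^\infty$ has $k$ *upcrossings* of $[s,t]$ when one can find
$$1\le n_1<n_2<\cdots<n_{2k}$$
with $x_{n_r}<s$ for odd $r$ and $x_{n_r}>t$ for even $r$. For a random sequence, a bound on the probability of $k$ upcrossings is a quantitative form of almost sure convergence. Bounds of order $1/k$ are due to Doob [3] for martingales and to Bishop [1] for ergodic averages. For averages of nonnegative stationary processes the decay is exponential, by a theorem of Ivanov [6] (see also [2]). Kalikow and Weiss [7] obtained exponential decay for $\mathbb Z^d$-actions.

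Hochman [5] found an inequality of this kind that assumes only stationarity. Throughout, an *interval* is a nonempty set $[i;j]=\{i,\dots,j\}$ of positive integers, and its *length* $|\cdot|$ is its cardinality. An array $(S_{i,j})_{1\le i\le j}$ of random variables is *stationary* if all of its translates $(S_{i+n,j+n})_{1\le i\le j}$, $n\ge0$, have the same distribution. For $U=[i;j]$ we put $S_U=S_{i,j}$. An interval $V$ is *$\delta$-filled* by a collection of its subintervals if they leave fewer than $\delta|V|$ points of $V$ uncovered.

THEOREM 1.1 (Hochman [5], Theorem 1.1). *For each $0<\delta<1$ there are constants $c$ and $0<\rho<1$, depending on $\delta$ alone, with the following property. Let $(S_{i,j})_{1\le i\le j}$ be a stationary array, let $s<t$ and $k\ge1$, and consider the events*
$$A=\{(S_{1,n})_{n=1}^\infty\text{ has }k\text{ upcrossings of }[s,t]\},$$
$$B=\left\{\begin{array}{c}\text{for some }n>k,\ S_{1,n}>t\text{ and }[1;n]\text{ can be }\delta\text{-filled}\\ \text{by pairwise disjoint intervals }U\text{ with }S_U<s\end{array}\right\}.$$
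*Then*
$$\mathbb P(A)\le c\cdot\rho^k+\mathbb P(B).$$

From this statement, given there for $\delta<1/4$, Sections 2–4 of [5] derive exponential upcrossing inequalities for Kingman's theorem, the Shannon–McMillan–Breiman theorem and Kolmogorov complexity. Our proof gives
$$c=2,\qquad \rho=(1-\delta/2)^{1/(4q+2)},\qquad\text{where } q=\lceil 2\delta^{-1}\ln(12/\delta)\rceil. \tag{1.1}$$

The earlier proofs known to us are Hochman's and its extension by Moriakov [9] to groups of polynomial growth. Both arrange the crossing intervals, or balls, in levels and show that the *union* of a level grows exponentially with the level. Since $B$ involves disjoint intervals, such a union must first be almost exhausted by a disjoint collection. In [5] this takes the Vitali lemma, an estimate for blowups, the $\varepsilon$-crust of a tower, and an iteration over many levels in the manner of [7]. A further dichotomy then produces the growth.

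We follow a different quantity, the *largest total length of a disjoint subcollection* of a level. The definition of $B$ applies to it directly, and its values at consecutive levels can be compared in one step (Lemma 2.1). None of the tools just listed is then needed. The comparison uses the fact that the intervals $[1;n]$ share a left endpoint. We therefore do not treat the two-sided and multidimensional variants mentioned in [5], or the setting of [9].

Several ingredients come from earlier work. The thinning of the crossing times and the averaging over translates follow Section 5 of [5]. Passing repeatedly from one nearly disjoint collection to a larger one is the scheme that Gabor [4], building on [7], uses for ergodic averages, although each passage there needs an effective Vitali argument. Selecting intervals from left to right is familiar from Katznelson and Weiss [8]. The extremal choice by which we control an overhanging interval is a one-sided relative of Lemma 6.3(1) of [5]. No result from these papers is assumed below.

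Section 2 deduces Theorem 1.1 from the packing lemma, and Section 3 proves the lemma.

**2. Reduction of Theorem 1.1 to a packing lemma.** With $q$ as in (1.1), set
$$\varepsilon=\delta/12,\qquad p=2q+1,\qquad m=\lfloor k/(2p)\rfloor .$$
Then $(1-\delta)^q\le e^{-\delta q}\le\varepsilon^2$.

Call an interval $U$ *low* if $S_U<s$. Call $V$ *unfillable* if it cannot be $\delta$-filled by disjoint low intervals. Equivalently, any disjoint low subintervals of $V$ have total length at most $(1-\delta)|V|$. A *chain at $j$* is a sequence of intervals
$$\{j\}=W_j(0)\subseteq W_j(1)\subseteq\cdots\subseteq W_j(2m),$$
all with left endpoint $j$, such that for $1\le h\le 2m$:

(a) $|W_j(h-1)|\le\varepsilon^2|W_j(h)|$;

(b) $W_j(h)$ is low if $h$ is odd, and unfillable if $h$ is even.

*Step 1: On $A\setminus B$ there is a chain at $1$.* Let $n_1<\cdots<n_{2k}$ be times witnessing the upcrossings. If $r>k$ is even, then $n_r\ge r>k$ and $S_{1,n_r}>t$. As $B$ does not occur, $[1;n_r]$ is unfillable. It contains the low interval $[1;n_{r-1}]$, so $n_{r-1}\le(1-\delta)n_r$. Any $p$ consecutive integers include at least $q$ even ones, and therefore
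$$n_r\le(1-\delta)^q\,n_{r+p}\le\varepsilon^2n_{r+p}\qquad\text{for }k\le r\le 2k-p. \tag{2.1}$$

For $0\le h\le 2m$ let $r(h)=2k-(2m-h)p$. These indices increase in steps of $p$ from $r(0)\ge k$ to $r(2m)=2k$. Put $W_1(h)=[1;n_{r(h)}]$ for $h\ge1$. Property (a) follows from (2.1) and $|W_1(0)|=1\le n_{r(0)}$. Property (b) holds because, for $h\ge 1$, the index $r(h)$ exceeds $k$ and has the same parity as $h$.

*Step 2: Few points carry a chain.* We use the following lemma.

LEMMA 2.1. *Let $0<\varepsilon<1$ and $\theta\ge0$, and let $I$ be a finite set of positive integers. For each $i\in I$ let $U_i\subseteq V_i$ be intervals with left endpoint $i$ and $|U_i|\le\varepsilon^2|V_i|$. Assume that the $U_i$ are pairwise disjoint and that, for each $j\in I$, those contained in $V_j$ have total length at most $\theta|V_j|$. Then there is $I'\subseteq I$ such that the intervals $V_i$, $i\in I'$, are pairwise disjoint and*
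$$\sum_{i\in I}|U_i|\le(\theta+3\varepsilon)\sum_{i\in I'}|V_i|.$$

Let $C_j^N$ be the event that there is a chain at $j$ whose intervals have length at most $N$. Fix positive integers $N,R$ and a realization of the array, and let
$$J=\{j\in[1;R]: C_j^N\text{ occurs}\}.$$
Choose one such chain at each $j\in J$. Let $L_h$ be the largest total length of a pairwise disjoint subcollection of $\{W_j(h):j\in J\}$. Level $0$ consists of singletons, and all the intervals lie in $[1;R+N]$, so
$$L_0=|J|,\qquad L_{2m}\le R+N.$$

For $1\le h\le 2m$, let $I\subseteq J$ index a subcollection attaining $L_{h-1}$, and apply the lemma with $U_i=W_i(h-1)$ and $V_i=W_i(h)$. By disjointness we may always take $\theta=1$. When $h$ is even, the $U_i$ are low and the $V_i$ are unfillable, so we may take $\theta=1-\delta$. As $3\varepsilon=\delta/4$, we obtain
$$L_{h-1}\le\begin{cases}(1+\delta/4)\,L_h,& h\text{ odd},\\ (1-3\delta/4)\,L_h,& h\text{ even}.\end{cases}$$
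The product of the two factors is at most $1-\delta/2$. Hence
$$|J|\le(1-\delta/2)^m(R+N). \tag{2.2}$$

*Step 3: Averaging.* The event $C_j^N$ is determined by the finitely many variables $S_U$ with $U\subseteq[j;j+N-1]$, and it is the translate of $C_1^N$. Stationarity thus gives $\mathbb E|J|=R\,\mathbb P(C_1^N)$. Taking expectations in (2.2), dividing by $R$ and letting $R\to\infty$, we get
$$\mathbb P(C_1^N)\le(1-\delta/2)^m.$$
The events $C_1^N$ increase with $N$, and by Step 1 their union contains $A\setminus B$. Since $m>k/(2p)-1$,
$$\mathbb P(A\setminus B)\le(1-\delta/2)^m\le 2\,(1-\delta/2)^{k/(2p)}.$$
This is Theorem 1.1 with the constants (1.1). □

**3. Proof of Lemma 2.1.** We use induction on $|I|$, the empty case being trivial. Let $a=\min I$, and let $j$ be the *largest* element of $I$ such that
$$j-a\le\varepsilon|V_j|.$$
There is such an element, since $a$ qualifies. Write $V_j=[j;b]$. The intervals $U_i$ with $i\le b$ are of three kinds.

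(1) *Those with $i<j$.* They are disjoint from $U_j$, which contains $j$, so they lie in $[a;j-1]$. Their total length is at most $j-a\le\varepsilon|V_j|$.

(2) *Those contained in $V_j$.* Their total length is at most $\theta|V_j|$ by hypothesis.

(3) *Those that start in $V_j$ and end beyond it.* Such an interval contains $b$, so there is at most one, say $U_i$. Since $U_j\subseteq V_j$, we have $i>j$. The maximality of $j$ then gives
$$\varepsilon|V_i|<i-a=(i-j)+(j-a)\le 2|V_j|,$$
and so $|U_i|\le\varepsilon^2|V_i|\le2\varepsilon|V_j|$.

Adding the three bounds,
$$\sum_{i\in I,\ i\le b}|U_i|\le(\theta+3\varepsilon)|V_j|. \tag{3.1}$$

The set $I_1=\{i\in I:i>b\}$ is smaller than $I$ and inherits the hypotheses of the lemma. Let $I_1'\subseteq I_1$ be the subset given by induction. The intervals $V_i$, $i\in I_1'$, start to the right of $b$, so they are disjoint from $V_j$. Adding (3.1) to the inequality for $I_1$ shows that $I'=\{j\}\cup I_1'$ has the required properties. □
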